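\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\MM}{\mathfrak M}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\z}{\mathsf z}
\newcommand{\vb}{\mathbf v}
\newcommand{\ab}{\mathbf a}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Poincar\'e Series at Singular Jets]{Poincar\'e Series of Moduli \\ for Geometric Structures and Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
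Arnold asked whether the generating series for the numbers of moduli of the jets of a local object is rational for all objects outside a set of infinite codimension. Using the persistence of freeness under prolongation, we show that it is rational at every germ of a Riemannian metric, an Einstein metric, a hyperk\"ahler structure, or a second order ordinary differential equation. For smooth mappings we answer the question in the negative: for each $n\geq140$ there is a finite jet of a mapping $\R^n\to\R^{139}$ all of whose extensions have a transcendental Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

This paper grows out of a question of Arnold on the counting of moduli in local problems of analysis, \cite{Arnold94, ArnoldProblems}, and out of the work that it has prompted, \cite{Dubrovskiy, Kruglikov, KL, Sarkisyan, Shmelev}. A local classification problem determines, in each order $k$, an action of a finite dimensional Lie group on a space of $k$-jets. The numbers of moduli of the successive jets of a germ $f$ are the coefficients of its Poincar\'e series. Problem 1994--24 in \cite{ArnoldProblems} asks whether this series is a rational function for all $f$ outside a subset of infinite codimension in the space of Taylor series. The cases singled out there are Riemannian and Einstein metrics, hyperk\"ahler structures, equations $y''=F(x,y,y')$, smooth mappings under changes of coordinates in source and target, and general and Hamiltonian vector fields at a singular point. We treat all of these except the two concerning vector fields.

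At generic jets, counting moduli amounts to counting differential invariants, and the situation is well understood. Explicit series were computed for metrics by Shmelev, \cite{Shmelev}, and for connections by Dubrovskiy, \cite{Dubrovskiy}. Sarkisyan, \cite{Sarkisyan}, proved rationality on an open domain of the infinite jet space for a general Lie pseudogroup action. Kruglikov and Lychagin, \cite{KL}, proved it off a proper algebraic subset for transitive algebraic actions. The exceptional sets in these theorems are allowed to have finite codimension, so they do not reach the singular jets covered by Arnold's formulation. See \cite{Kruglikov} for a survey, whose last section discusses the problem left open at singular orbits. For mappings, the answer is affirmative in those dimensions where finite determinacy holds in general, \cite{Wall}, because there the codimensions of the orbits are eventually constant.

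Our point of departure is the proof by Olver and Pohjanpelto, \cite{OP}, that freeness of a pseudogroup action persists under prolongation. They observe that the first nonzero term of an isotropy jet solves a homogeneous linear system, and they contract a solution, first with tangential and then with arbitrary directions, to obtain solutions of lower order. This argument does not need the whole isotropy to be trivial. If the linear system has no solution in one order, then from that order on the isotropy can only shrink, however singular the jet may be. For metrics, the resulting stabilization of isotropy algebras goes back to Singer, \cite{Singer}. In Theorems \ref{T:Pseudo} and \ref{T:Geometric} we deduce that the Poincar\'e series is rational at every noncharacteristic germ for an arbitrary Lie pseudogroup, and at every germ, with no exceptional set, in each of the geometric problems on Arnold's list.

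Mappings to a space of lower dimension lie at the opposite extreme, since they acquire new isotropy in every order. We prove in Theorem \ref{T:Maps} that rationality then fails on a set of finite codimension. For all extensions of a suitable finite jet, the number of moduli in order $k$ is asymptotic to an irrational multiple of $k^{13}$. The source of the irrational number is the round ample cone of a surface. This device is due to Cutkosky and Srinivas, \cite{CS}, and the determinantal quartics that we use were employed for a similar purpose by Brenner, \cite{Brenner}. Our contribution is to realize it in the normal module of a mapping in a way that survives every perturbation of high order. For this we use a singular point that splits with constant total Tjurina number, a phenomenon studied by Martin, \cite{Martin}. We have not tried to find the smallest dimensions in which rationality fails.

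Section \ref{S:NM} fixes the two customary meanings of the number of moduli, both of which are covered by our results, and gives a criterion for rationality. Section \ref{S:IS} contains the contraction argument. The next two sections prepare the counterexample: section \ref{S:WF} computes the growth of a filtration on a quartic cone, and section \ref{S:TC} constructs mappings that are unstable along this cone. The main theorems are stated and proved in section \ref{S:PS}.

\section{Numbers of Moduli}\label{S:NM}

We consider a class of germs at the origin that is invariant under a group of coordinate changes fixing the origin.

\begin{definition}\label{D:Regular}
The class is \emph{regular} if, for all large $k$, the $k$-jets of its members form a real analytic manifold $E_k$, the truncation $E_{k+1}\to E_k$ is a submersion, and $\dim E_k$ is given by a polynomial in $k$.
\end{definition}

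Metrics, mappings, and equations $y''=F(x,y,y')$ are subject to no differential constraints, and so form regular classes. That Einstein metrics and hyperk\"ahler structures form regular classes is the classical fact that their defining systems become involutive after prolongation. See \cite{Gasqui} and \cite{Bryant}, respectively, and \cite{Kruglikov} for the resulting counts.

Let $\g$ be the Lie algebra of formal vector fields belonging to the group, and write $j^s$ for truncation in order $s$. The algebra $\g$ acts on each $E_k$ by analytic vector fields, through a finite truncation, and compatibly with the projections. For $\z\in E_k$, let $\s(\z)\subset\g$ denote the isotropy algebra, so that
\[
o(\z)=\dim\g/\s(\z)
\]
is the dimension of the orbit of $\z$.

\begin{definition}\label{D:Moduli}
Let $f$ be a germ in the class and let $\z=j^kf$. The \emph{codimension} and the \emph{modality} of $f$ in order $k$ are
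\begin{equation}\label{E:Moduli}
c_k(f)=\dim E_k-o(\z),\qquad
m_k(f)=\max_{i\geq o(\z)}\bigl(\dim_\z\{o\leq i\}-i\bigr),
\end{equation}
where $\dim_\z$ is the local dimension of an analytic subset of $E_k$. The \emph{Poincar\'e series} of $f$ are
\[
C_f(t)=\sum_k c_k(f)\,t^k,\qquad M_f(t)=\sum_k m_k(f)\,t^k.
\]
\end{definition}

The first number is the one used in \cite{Kruglikov}. The second is the largest number of parameters in a family of orbits occurring arbitrarily close to $\z$, cf.~\cite{AGV, Vinberg}. Rationality is not affected by changing finitely many coefficients, or by passing to their first differences as some authors do. Directly from \eqref{E:Moduli}, every submanifold $E'\subset E_k$ through $j^kf$ satisfies
\begin{equation}\label{E:Sandwich}
\dim E'-\max_{E'}o\;\leq\; m_k(f)\;\leq\; c_k(f).
\end{equation}

\begin{theorem}\label{T:Criterion}
Let $f$ belong to a regular class. Suppose there are an integer $s$ and a polynomial $\chi$ such that, for all large $k$ and all $\z\in E_k$ near $j^kf$,
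\begin{equation}\label{E:Criterion}
o(\z)=\chi(k)-\dim j^s\s(\z).
\end{equation}
Then $c_k(f)$ and $m_k(f)$ are polynomial in $k$ for large $k$.
\end{theorem}

\begin{proof}
Put $\sigma_k(\z)=\dim j^s\s(\z)$. If $\z'\in E_{k+1}$ lies over $\z$, then $\s(\z')\subset\s(\z)$, and so $\sigma_{k+1}(\z')\leq\sigma_k(\z)$. Hence $\sigma_k(j^kf)$ is eventually constant, which proves the claim for $c_k$. Next,
\[
m_k(f)=\dim E_k-\chi(k)+\max_{0\leq i\leq\sigma_k(j^kf)}\bigl(i-\codim_{j^kf}\{\sigma_k\geq i\}\bigr).
\]
The set $\{\sigma_{k+1}\geq i\}$ lies in the preimage of $\{\sigma_k\geq i\}$ under a submersion, so its local codimension is at least as large. The maximum is therefore a nonincreasing sequence of nonnegative integers, and it too is eventually constant.
\end{proof}

\section{Isotropy Symbols}\label{S:IS}

Let $V$ be the coordinate space on which the vector fields of $\g$ are defined. For a subspace $\mathfrak h\subset\g$, the \emph{symbol} $\mathfrak h_i$ consists of the terms of degree $i$ of those elements of $\mathfrak h$ that have no terms of lower degree. We view its elements as homogeneous polynomial maps $V\to V$. Since $\s(\z)$ contains all elements of $\g$ of sufficiently high order,
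\begin{equation}\label{E:Graded}
o(\z)=\sum_i\dim\g_i/\s(\z)_i,\qquad \dim j^s\s(\z)=\sum_{i\leq s}\dim\s(\z)_i.
\end{equation}
Thus \eqref{E:Criterion} is a statement about the isotropy symbols of degree greater than $s$. These are controlled by the next lemma, which isolates the argument of \cite[Theorem 5.1]{OP}.

\begin{lemma}\label{L:Persistence}
Let $\mathfrak a_i$, $i\geq s\geq1$, be spaces of homogeneous polynomial maps $V\to V$ of degree $i$ with $\partial_w\mathfrak a_{i+1}\subset\mathfrak a_i$ for all $w\in V$. For a subspace $L\subset V$ put
\[
\mathfrak a_i(L)=\{\ab\in\mathfrak a_i\;|\;\ab(L)\subset L\}.
\]
If $\mathfrak a_s(L)=0$, then $\mathfrak a_i(L)=0$ for all $i\geq s$.
\end{lemma}

\begin{proof}
Assume $\mathfrak a_i(L)=0$, and let $\ab\in\mathfrak a_{i+1}(L)$. For $w\in L$, the derivative $\partial_w\ab$ maps $L$ into $L$, and hence is zero. It follows that for any $e\in V$ the map $\partial_e\ab$ is constant on $L$. Being homogeneous of positive degree, it vanishes on $L$, so it lies in $\mathfrak a_i(L)$ and is zero as well. Thus $\ab=0$.
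\end{proof}

Now let $\g$ consist of the formal infinitesimal generators, vanishing at a given point, of a Lie pseudogroup in the sense of \cite{OP}. Beyond some order $n^*\geq1$ the determining equations are obtained by differentiation, and so
\begin{equation}\label{E:Symbols}
\partial_w\g_{i+1}\subset\g_i,\qquad w\in V,\quad i\geq n^*.
\end{equation}
Consequently $\bigoplus_{i\geq n^*}\g_i^*$ is a finitely generated graded module over the symmetric algebra of $V$, and $\dim j^k\g$ is polynomial for large $k$.

\begin{definition}\label{D:Nonchar}
A germ of a submanifold with tangent space $L\subset V$ is \emph{noncharacteristic} if $\g_s(L)=0$ for some $s\geq n^*$.
\end{definition}

This is an open condition on the $1$-jet. It holds whenever the action is locally free at some jet of the germ of order at least $n^*$, but it also allows isotropy in every order.

\section{Weighted Filtrations}\label{S:WF}

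Choose a very general $4\times4$ matrix of linear forms in $u_1,\dots,u_4$. We take it real, which is possible because countably many proper subvarieties cannot contain all real points. Its determinant $Q$ defines a smooth quartic K3 surface $Y\subset\mathbb P^3$. The Picard group of $Y$ is freely generated by the hyperplane class $H$ and the curve $\Gamma$, of degree $6$ and genus $3$, on which the first three rows of the matrix drop rank, \cite{FGGL, Lopez}. Thus
\[
(aH+j\Gamma)^2=4(a^2+3aj+j^2).
\]
This form does not take the values $0$ and $-2$ on nonzero classes. Hence each irreducible curve has self-intersection at least $4$ and, by the Hodge index theorem, degree at least $4$. It follows that the nonzero effective classes are exactly those in the open positive cone, and that all of them are ample. By Riemann--Roch and Kodaira vanishing, for $j\geq1$,
\begin{equation}\label{E:RR}
h^0(aH+j\Gamma)=
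\begin{cases}
2+2(a^2+3aj+j^2),& a>\frac12(\sqrt5-3)\,j,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

Let $b_1,b_2$ be two of the maximal minors of the first three rows. On $Y$ we have $\dv b_i=\Gamma+\Gamma_i$. The divisors $\Gamma_i$ have degree $6$, so they are irreducible, and they are distinct because $b_1,b_2$ are linearly independent cubics. Set
\begin{equation}\label{E:ab}
b=b_1-b_2,\qquad a_i=b\,b_i,\qquad P_i=y^7-a_i,\qquad i=1,2.
\end{equation}

Let $O=\C[[u_1,\dots,u_{14}]]$, with maximal ideal $\nn$, and read $\nn^k$ as $O$ when $k\leq0$. Giving one or the other of the sextics $a_i$ the weight $7$ leads to the ideals
\begin{equation}\label{E:G}
G^k=\sum_{j\geq0}(a_1^j,a_2^j)\,\nn^{k-7j}.
\end{equation}
They decrease with $k$, and satisfy $\nn G^k\subset G^{k+1}$ and $\nn^k\subset G^k\subset\nn^{\lceil6k/7\rceil}$. They are homogeneous, and in degree $D<k$ the ideal $G^k$ coincides with $(a_1^{k-D},a_2^{k-D})$.

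\begin{theorem}\label{T:Growth}
If $\widetilde Q\equiv Q\bmod\nn^{70}$, then
\begin{equation}\label{E:omega}
\dim O/(G^k+\widetilde QO)\sim\omega\,\frac{k^{13}}{13!},\qquad\text{where}\qquad
\omega=\frac{20}{7}+\frac{2329+5\sqrt5}{5041}.
\end{equation}
\end{theorem}

\begin{proof}
First let $\widetilde Q=Q$, and omit the variables $u_5,\dots,u_{14}$. We then work in the ring $R=\C[u_1,\dots,u_4]/(Q)$, with $R_D=H^0(Y,DH)$. The least divisor dominating both $\dv a_1$ and $\dv a_2$ is $\dv b+\Gamma+\Gamma_1+\Gamma_2$, of class $9H-\Gamma$. Hence the part of $a_1^jR\cap a_2^jR$ in degree $k-j$ has dimension $h^0((k-10j)H+j\Gamma)$, and the colength in question is
\[
\sum_{j\geq1}\Bigl(\dim R_{k-j}-2\dim R_{k-7j}+h^0\bigl((k-10j)H+j\Gamma\bigr)\Bigr).
\]
As $\dim R_D=2D^2+2$ for $D\geq1$, the first two terms contribute $\frac{10}{21}k^3+O(k^2)$. Put $\alpha=\frac12(17+\sqrt5)$. By \eqref{E:RR}, the third term equals $2+2(k^2-17kj+71j^2)$ for $j<k/\alpha$, and vanishes otherwise. Its sum is asymptotic to
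\[
2k^3\int_0^{1/\alpha}(1-17\tau+71\tau^2)\,d\tau=\frac{2329+5\sqrt5}{6\cdot5041}\,k^3.
\]
The total is asymptotic to $\omega k^3/3!$. Restoring one of the ten omitted variables replaces the sequence of colengths by its partial sums. This proves \eqref{E:omega} for $Q$.

Now let $\widetilde Q=Q+\varepsilon$ with $\varepsilon\in\nn^{70}$. We show that the colength does not change. Let $\widehat O$ be the ring of series $\sum_{D\geq D_0}h_D$, where $h_D\in\C[u][b^{-1}]$ is homogeneous of degree $D$, and let $\widehat O_{\geq k}$ consist of the series starting in degree $k$ or higher. Since $Y$ is smooth, the Jacobian ideal of $Q$ contains all forms of degree $9$ in $u_1,\dots,u_4$. So there is a homogeneous polynomial vector field $\xi$ with $\xi Q=b^3$. The derivation $\delta=b^{-3}\xi$ has degree $-4$, and $\delta Q=1$. Taylor's formula
\[
\Psi(h)=\sum_{l\geq0}\frac{\varepsilon^l}{l!}\,\delta^lh
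\]
defines a ring endomorphism of $\widehat O$ that preserves leading terms. It is therefore an automorphism preserving each $\widehat O_{\geq k}$, and $\Psi(Q)=\widetilde Q$.

We claim that $\Psi$ preserves $G^k+\widehat O_{\geq k}$. Let $h$ be a form of degree $D<k$ divisible by $a_i^{k-D}$. Because $b$ divides $a_i$, we have $\delta(a_i^j\C[u])\subset a_i^{j-4}\C[u]$ for $j\geq4$. Any component of $\varepsilon^l\delta^lh$ has degree $D'\geq D+4l$. If $D'<k$, this component is thus a polynomial divisible by $a_i^{k-D-4l}$, hence by $a_i^{k-D'}$, and it lies in $G^k$. So $\Psi$ maps $G^k+\widehat O_{\geq k}$ into itself, and onto itself since the quotient by $\widehat O_{\geq k}$ is finite dimensional.

It follows that the image of $G^k$ in $\widehat O/(\widehat O_{\geq k}+\widetilde Q\widehat O)$ has dimension independent of $\varepsilon$. Moreover, the map
\[
O/(\nn^k+\widetilde QO)\longrightarrow\widehat O/(\widehat O_{\geq k}+\widetilde Q\widehat O)
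\]
is injective. Indeed, suppose $\widetilde Qh$ agrees below degree $k$ with an element of $O$, and let $h_D$ be the leading term of $h$. If $D+4<k$, then $Qh_D$ is a polynomial, and so is $h_D$ because $Q$ is prime to $b$. Subtracting $h_D$ and repeating proves injectivity. Since $\dim O/(\nn^k+\widetilde QO)$ is also independent of $\varepsilon$, the theorem follows.
\end{proof}

For $h,P\in O[y]$ with $P$ monic, let $\Res(h/P)\in O$ be the coefficient of $y^{-1}$ in the expansion of $h/P$ in descending powers of $y$. The next result shows that the powers of a root of $P_1P_2$ produce the filtration \eqref{E:G}, and continue to do so when a perturbation destroys the factorization.

\begin{theorem}\label{T:Residues}
Let $P\in O[y]$ be monic of degree $14$, with $P\equiv P_1P_2\bmod\nn^{70}$.
\begin{enumerate}
\item For $j\geq0$ and $l\geq1$, the remainder of $y^j$ on division by $P^l$ has its coefficients in $G^{j-35l}$.
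\item $G^k$ is contained in the ideal $I^k=\sum_{j\geq0}\nn^{k-j}\Res(y^j/P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $h\in O[y]$ is arbitrary. The expansion of $P_i^{-l}$ is a linear combination of the terms $a_i^ry^{-7(r+l)}$, so $\Res(y^jh/P_i^l)\in G^{j-7l}$. By \eqref{E:ab} we have $P_2-P_1=b^2$, whence
\[
y^{14}\equiv b^2b_1^2\equiv0\mod(P_1,P_2),\qquad\text{and so}\qquad y^{28l}\in(P_1^l,P_2^l).
\]
Partial fractions now give $\Res(y^jh/(P_1P_2)^l)\in G^{j-35l}$ for $j\geq28l$, and this is trivially true for smaller $j$. Write $P=P_1P_2-\epsilon$, so that
\begin{equation}\label{E:Expansion}
\Res\frac{y^jh}{P^l}=\sum_{r\geq0}\binom{r+l-1}{r}\Res\frac{y^jh\,\epsilon^r}{(P_1P_2)^{r+l}}.
\end{equation}
The sum is finite, and its $r$-th term lies in $G^{j-35l+35r}$. In particular, the coefficients of all negative powers of $y$ in $y^j/P^l$ lie in $G^{j-35l}$. The remainder of $y^j$ is $P^l$ times this negative part, which proves (1).

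Next take $l=1$, $j=7i+6$ and $h=P_2$ in \eqref{E:Expansion}. The left side belongs to $I^{7i}$, the term $r=0$ equals $a_1^i$, and the other terms lie in $G^{7i+1}$. The same holds with the indices $1,2$ exchanged, so $G^k\subset I^k+G^{k+1}$. The ideals $I^k$ decrease, and iteration gives $G^k\subset I^k+G^{k'}$ for all $k'$. Krull's intersection theorem yields (2).
\end{proof}

\section{Trigonal Curves}\label{S:TC}

Let $\PP\cong\C^{141}$ be the space of pairs $\pi=(p,q)$ of monic polynomials in $y$ of degrees $57$ and $84$. To $\pi$ we attach a plane curve and its Tjurina algebra,
\[
\varphi_\pi=x^3+p(y)\,x+q(y),\qquad \TT_\pi=\C[x,y]/(\varphi_\pi,\partial_x\varphi_\pi,\partial_y\varphi_\pi).
\]
The discriminant $\Delta=4p^3+27q^2$ belongs to the defining ideal and has leading term $4y^{171}$. Hence the $\TT_\pi$ are the fibers of a finite $\C[\PP]$-algebra $\TT$. The singular points of the curve lie over multiple roots of $\Delta$. Let
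\[
\kappa_\pi\colon\C^{141}\longrightarrow\TT_\pi,\qquad(\dot p,\dot q)\longmapsto\dot\varphi=\dot p\,x+\dot q,
\]
be the Kodaira--Spencer map.

At the point $\pi_o=(y^{57},y^{84})$ we have $\Delta=y^{168}(4y^3+27)$, so the origin is the only singular point. Each of the three monomials of $\varphi_{\pi_o}$ is a linear combination of $\varphi$, $x\varphi_x$ and $y\varphi_y$, and $3x^2=-y^{57}$ in $\TT_{\pi_o}$. Consequently $\kappa_{\pi_o}$ is surjective.

Every $\pi\in\PP$ can be written uniquely as
\begin{equation}\label{E:Coordinates}
p=(y+\lambda)P^4+p_1,\quad q=P^6+q_1,\qquad\deg p_1<56,\quad\deg q_1<70,
\end{equation}
with $P$ monic of degree $14$. List the coefficients of $p_1,q_1$ as $\eta=(\eta_0,\dots,\eta_{125})$, the last one being $q_1(0)$. Then $(P,\lambda,\eta)$ are polynomial coordinates on $\PP$. Let $\PP^\circ$ be the Zariski open neighborhood of $\pi_o$ on which $\kappa_\pi$ is surjective and $P$ is prime to $4(y+\lambda)^3+27$. Put
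\[
S=\{\pi\in\PP^\circ\;|\;\eta=0,\ P\text{ has no multiple root}\},\qquad\dim S=15.
\]

For $\pi\in S$, the curve has $14$ singular points, located at $x=P=0$. In the local coordinates $x,P$ with weights $\frac13,\frac16$, the function $\varphi_\pi$ has a nondegenerate principal part $x^3+\lambda'xP^4+P^6$ of weight $1$. The Milnor algebra of this principal part has dimension $10$, and its elements of weight $1$ form its one dimensional socle. All terms of higher weight can thus be removed by a change of coordinates, \cite{AGV}. So $\TT_\pi$ is a product of $14$ such local algebras, and
\begin{equation}\label{E:140}
\dim\TT_\pi=140,\qquad\pi\in S.
\end{equation}
A vector tangent to $S$ gives $\dot\varphi=\dot\lambda xP^4+(\dot P/P')(\varphi_y-xP^4)$, whose class lies in the sum of the socles. Comparing dimensions, we find
\begin{equation}\label{E:TS}
T_\pi S=\kappa_\pi^{-1}(\text{sum of the socles}).
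\end{equation}

\begin{definition}\label{D:Special}
Let $\pi\in\PP^\circ$ and $0\neq\mu\in\TT_\pi^*$. The pair $(\pi,[\mu])$ is \emph{ordinary} if $\pi\in S$ and $\mu$ is nonzero on each of the $14$ socles. Otherwise it is \emph{special}.
\end{definition}

\begin{lemma}\label{L:Special}
The special pairs form a constructible set of dimension at most $153$.
\end{lemma}

\begin{proof}
Over $S$ the dimension is $15+138=153$. To treat the complement, consider the nonconstant rational function $J=p^3/q^2$. At a root $y_i$ of $\Delta$, write
\[
J=J_i+(y-y_i)^{e_i}\cdot(\text{unit}),\qquad e_i\neq0,
\]
with $J_i=J(y_i)$ if this value is finite, and $J_i=0$ otherwise. Partition $\PP^\circ\setminus S$ into finitely many smooth locally closed strata on which $\tau=\dim\TT_\pi$, the number of roots $y_i$, the exponents $e_i$, and the orders of $p,q,\Delta$ at the $y_i$ are constant. Locally on a stratum, the $y_i$ and $J_i$ are holomorphic functions. A dot will denote the derivative along a tangent vector to the stratum.

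Suppose $\dot J_i=0$. Then $\beta=\dot J/J_y$ is holomorphic at $y_i$, with $\beta(y_i)=-\dot y_i$. Therefore $\alpha=(\dot q-\beta q')/(3q)$ is holomorphic at $y_i$, and $\dot J=\beta J_y$ gives $\dot p-\beta p'=2\alpha p$. Hence
\[
\dot\varphi=\beta\varphi_y+\alpha(3\varphi-x\varphi_x),
\]
and the class of $\dot\varphi$ vanishes at all singular points over $y_i$.

Now $J_i$ is constantly $0$ or $-27/4$, unless the orders of $p,q,\Delta$ at $y_i$ are $2r,3r,6r$ for some $r\geq1$. If $r=1$, the singularity is an ordinary triple point. Then $\dot\varphi+\dot y_i\varphi_y$ lies in $(x,y-y_i)^3$, which is contained in the local Jacobian ideal, and again the class of $\dot\varphi$ vanishes. Let $\nu$ be the number of roots with $r\geq2$. We have shown that a subspace of codimension at most $\nu$ in the tangent space to the stratum lies in $\ker\kappa_\pi$. So the stratum has dimension at most $141-\tau+\nu$, and the pairs above it have dimension at most $140+\nu$. Finally, $\nu\geq14$ would force $q=P^6$ and $P^4\mid p$ with $P$ squarefree, that is, $\pi\in S$. Thus $\nu\leq13$.
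\end{proof}

Introduce $139$ variables $v=(u_1,\dots,u_{14},w_1,\dots,w_{125})$, and let $A=\C[[v]]$, with maximal ideal $\mm$. A formal map $\gamma\colon(\C^{139},0)\to(\PP,\pi_o)$ is \emph{admissible} if it agrees modulo $\mm^{70}$ with the polynomial map $\gamma_o$ given by
\begin{equation}\label{E:Model}
P=P_1P_2,\qquad\lambda=0,\qquad\eta_0=Q(u),\qquad\eta_i=w_i,\quad 1\leq i\leq125.
\end{equation}
For such a map put $\Phi(x,y,v)=\varphi_{\gamma(v)}(x,y)$, and define the finite $A$-modules
\begin{equation}\label{E:TN}
T=\gamma^*\TT=\C[[x,y,v]]/(\Phi,\Phi_x,\Phi_y),\qquad
N=T\Big/\sum_{i=1}^{139}A\,\Phi_{v_i}.
\end{equation}
The two descriptions of $T$ agree because $\TT_{\pi_o}$ is local at the origin.

Let $\mathfrak p\subset A$ be the ideal generated by the functions $\eta_i\circ\gamma$. Eliminating $w$ gives
\begin{equation}\label{E:B}
B=A/\mathfrak p=O/\widetilde QO,\qquad\widetilde Q\equiv Q,\quad P\equiv P_1P_2\mod\nn^{70}.
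\end{equation}
Since $Q$ is irreducible, $B$ is a domain of dimension $13$ and multiplicity $4$. Let $K$ be its field of fractions.

\begin{theorem}\label{T:Module}
There are a real admissible polynomial map $\gamma_1$ and an integer $t\geq70$ such that every $\gamma\equiv\gamma_1\bmod\mm^t$ has the following properties.
\begin{enumerate}
\item The polynomial $P$ is irreducible over $K$.
\item The module $N$ has dimension $13$, the ideal $\mathfrak p$ is the only prime of dimension $13$ in its support, and $N_{\mathfrak p}\cong K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the affine space of maps obtained from $\gamma_o$ by adding arbitrary terms of degrees $70$ and $71$. For each $v\neq0$, the assignment $\gamma\mapsto(\gamma(v),d\gamma(v))$ is a surjective affine map on $\mathcal F$. We take for $\gamma_1$ a general real member of $\mathcal F$.

By Bertini's theorem, the complete intersection $\{(y,v)\,|\,\eta=P=0\}$ determined by $\gamma_1$ is smooth where $v\neq0$. Its singularity at the origin is therefore isolated. By Nakayama's lemma this remains true for $\gamma\equiv\gamma_1\bmod\mm^t$ when $t$ is large. Then $B[y]/(P)$ is a normal local ring, hence a domain, and (1) follows. In particular, $P$ is squarefree over $K$. The computation \eqref{E:140} is valid over the algebraic closure of $K$, so $\dim_KT\otimes K=140>139$. Thus
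\begin{equation}\label{E:Nonzero}
N\otimes K\neq0.
\end{equation}

We next prove (2) for $\gamma_1$, regarding $N$ as a coherent sheaf near the origin. Its fiber $N(v)$ is the cokernel of $\kappa_{\gamma_1(v)}\circ d\gamma_1(v)$. Consider the triples $(\gamma,v,[\mu])$ with $\gamma\in\mathcal F$ and $v\neq0$ for which $(\gamma(v),[\mu])$ is special and $\mu\circ\kappa\circ d\gamma(v)=0$. Given $v$ and the special pair, this imposes $141+139$ independent conditions on $\gamma$. By Lemma \ref{L:Special}, the triples form a set of dimension at most
\[
139+153+\dim\mathcal F-141-139=\dim\mathcal F+12.
\]
Hence, for $v$ near the origin and outside a subvariety of dimension at most $12$, every nonzero functional $\mu$ on $N(v)$ is ordinary. If $N(v)\neq0$, then $v$ lies in the zero set $W$ of $\mathfrak p$. Moreover $\dim N(v)=1$, since otherwise some $\mu\neq0$ would vanish on the first socle. We may also assume that $W$ is smooth at $v$.

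Near such a point, $N$ is the structure sheaf of a subspace $W'$ that contains $W$, by \eqref{E:Nonzero}. Let $\dot v$ be a Zariski tangent vector to $W'$, let $\dot\varphi$ be the corresponding variation, and let $\varepsilon^2=0$. Then $\mu$ lifts to a $\C[\varepsilon]$-linear map from the Tjurina algebra of $\varphi+\varepsilon\dot\varphi$ to $\C[\varepsilon]$. At each of the $14$ singular points choose weighted homogeneous coordinates, with Euler field $E$ satisfying $E\varphi=\varphi$. The element
\[
(E-1)(\varphi+\varepsilon\dot\varphi)=\varepsilon\,(E-1)\dot\varphi
\]
is zero in this Tjurina algebra. Hence $\mu$ annihilates the ideal generated by $(E-1)\dot\varphi$ in the local factor of $\TT_{\gamma_1(v)}$. Every nonzero ideal contains the socle, so this ideal is zero. Thus the class of $\dot\varphi$ has weight $1$ and lies in the socle. By \eqref{E:TS}, $\dot v$ is tangent to $W$. Consequently $W'=W$ near $v$, which proves (2) for $\gamma_1$. In particular, the module $N_1$ belonging to $\gamma_1$ has multiplicity $4$.

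To pass to all nearby $\gamma$, we use standard properties of multiplicities, \cite[\S14]{Matsumura}. Choose parameters $z_1,\dots,z_{13}\in\mm$ for $N_1$ with multiplicity $e(z;N_1)=4$. By Lech's formula, there is an $r$ for which $\mathfrak q=(z_1^r,\dots,z_{13}^r)$ satisfies $\dim_\C N_1/\mathfrak qN_1<5r^{13}$. The quotient $N/\mm^{t-1}N$ depends only on $\gamma\bmod\mm^t$. For large $t$, Nakayama's lemma therefore gives $N/\mathfrak qN\cong N_1/\mathfrak qN_1$. With \eqref{E:Nonzero}, this shows that $N$ has dimension $13$, and
\[
e(\mm;N)\leq e(z;N)=r^{-13}e(\mathfrak q;N)\leq r^{-13}\dim_\C N/\mathfrak qN<5.
\]
But $\mathfrak p$ alone contributes four times the length of $N_{\mathfrak p}$ to $e(\mm;N)$. So this length is $1$, and no other prime contributes.
\end{proof}

Fix $n\geq140$, and let $x'$ denote $n-140$ further variables. For real admissible $\gamma$, the function $\Phi_\gamma=\Phi+\sum(x_i')^2$ has nonzero derivative in $w_{125}$ at the origin. So its zero set is a smooth formal hypersurface of dimension $n$ in the space of the variables $(x,y,x',v)$. Projection to $v$ defines a mapping
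\[
f_\gamma\colon(\R^n,0)\longrightarrow(\R^{139},0).
\]

\begin{theorem}\label{T:Normal}
Let $\gamma_1$ and $t$ be as in Theorem \ref{T:Module}. There is an $\ell$ such that every mapping with the same $\ell$-jet as $f_{\gamma_1}$ is equivalent, by formal changes of coordinates, to some $f_\gamma$ with $\gamma\equiv\gamma_1\bmod\mm^t$.
\end{theorem}

\begin{proof}
We work over $\R$, and let $\MM$ be the maximal ideal in the variables $(x,y,x',v)$. Take all of these variables except $w_{125}$ as coordinates on the source. After a change of source coordinates, a mapping with the given $\ell$-jet differs from $f_{\gamma_1}$ only in its last component, by terms of order greater than $\ell$. It is thus the projection of a hypersurface $\widetilde\Phi=0$ with $\widetilde\Phi\equiv\Phi_{\gamma_1}\bmod\MM^{\ell+1}$.

Let $\mathfrak J$ be the ideal of derivatives of $\Phi_{\gamma_1}$ in the fiber variables $(x,y,x')$. The critical point of the central fiber is isolated, so for large $\ell$ we have $\MM^{\ell+1}\subset\MM\mathfrak J^2+(\mm^t)$. By Tougeron's implicit function theorem, \cite{Tougeron}, a perturbation in $\MM\mathfrak J^2$ is induced by a change of the fiber variables that fixes $v$. We may therefore assume $\widetilde\Phi\equiv\Phi_{\gamma_1}\bmod(\mm^t)$.

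Suppose that $\widetilde\Phi\equiv\Phi_\gamma\bmod(\mm^i)$ for some $i\geq t$. Since $\kappa_{\pi_o}$ is surjective, the terms of degree $i$ in $v$ of the difference can be removed by multiplying $\widetilde\Phi$ by a unit, changing the fiber variables, and altering $\gamma$, each operation being trivial modulo $(\mm^i)$. These corrections converge formally as $i\to\infty$.
\end{proof}

\section{Poincar\'e Series}\label{S:PS}

We now come to the main theorems, beginning with the cases in which the isotropy symbols vanish and the series are rational.

\begin{theorem}\label{T:Pseudo}
Let a Lie pseudogroup act on a regular class of submanifold germs through a given point. For every noncharacteristic germ $f$, the series $C_f(t)$ and $M_f(t)$ are rational, with no pole other than $t=1$.
\end{theorem}

\begin{proof}
Choose $s\geq n^*$ with $\g_s(L)=0$, where $L$ is the tangent space of $f$. Let $k\geq s$, and let $\z\in E_k$ be so close to $j^kf$ that its tangent space $L'$ also satisfies $\g_s(L')=0$. In coordinates with $L'=\{u=0\}$, represent $\z$ by a graph $u=\psi(x)$. A field $\vb=\xi\partial_x+\zeta\partial_u\in\g$ lies in $\s(\z)$ exactly when
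\[
\zeta(x,\psi(x))-\psi_x(x)\,\xi(x,\psi(x))=O(|x|^{k+1}).
\]
If $\vb$ starts in degree $i$, the left side has no terms of lower degree, and its part of degree $i$ is the restriction to $L'$ of the leading term of $\zeta$. Hence $\s(\z)_i=\g_i$ for $i>k$, while $\s(\z)_i\subset\g_i(L')$ for $i\leq k$. By \eqref{E:Symbols} and Lemma \ref{L:Persistence}, $\s(\z)_i=0$ for $s\leq i\leq k$. Now \eqref{E:Graded} gives $o(\z)=\dim j^k\g-\dim j^s\s(\z)$, and Theorem \ref{T:Criterion} applies.
\end{proof}

\begin{theorem}\label{T:Geometric}
Let $f$ be any germ of a Riemannian metric, an Einstein metric, or a hyperk\"ahler structure, classified under diffeomorphisms, or any germ of an equation $y''=F(x,y,y')$, classified under point transformations. Then $C_f(t)$ and $M_f(t)$ are rational, with no pole other than $t=1$.
\end{theorem}

\begin{proof}
In the first three cases, $f$ is a collection of tensor fields that includes a metric, and $\g$ consists of all formal vector fields vanishing at the origin. The algebra $\s(\z)$ of a $k$-jet is defined by the vanishing of the $k$-jets of the Lie derivatives. Thus $\s(\z)_i=\g_i$ for $i\geq k+2$. For $i\leq k+1$, the space $\s(\z)_i$ lies in the space $\mathfrak a_i$ of homogeneous Killing fields of degree $i$ for the constant metric given by the $0$-jet. As is well known, $\mathfrak a_2=0$. Lemma \ref{L:Persistence}, with $L=V$, gives $\mathfrak a_i=0$ for $i\geq2$. So $o(\z)=\dim j^{k+1}\g-\dim j^1\s(\z)$, which is \eqref{E:Criterion}.

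In the last case, the germ is a function $F(x,y,y')$ at $x=y=y'=0$. The algebra $\g$ consists of the fields $\vb=\xi\partial_x+\zeta\partial_y$ with $\xi=\zeta=\zeta_x=0$ at the origin. By the prolongation formula, the variation of $F$ has the form $\sum_{j\geq0}(y')^j\delta_j(\vb)$, where the $\delta_j$ are linear differential operators in $x,y$. Their second order parts are
\[
D_0=\zeta_{xx},\qquad D_1=2\zeta_{xy}-\xi_{xx},\qquad D_2=\zeta_{yy}-2\xi_{xy},\qquad D_3=-\xi_{yy},
\]
and for $j\geq4$ they have order at most one. The field $\vb$ fixes the $k$-jet $\z$ of $F$ exactly when $\delta_j(\vb)$ has no terms of degree at most $k-j$, for each $j$. Let $k\geq4$.

The homogeneous solutions of $D_0=D_1=D_2=0$ of degree $i\geq3$ are spanned by $y^i\partial_x$ and $i\,xy^{i-1}\partial_x+2y^i\partial_y$. For $i=3$, no nonzero combination of these satisfies $D_3=0$. By Lemma \ref{L:Persistence} the four equations have no nonzero homogeneous solution of degree $i\geq3$. Hence $\s(\z)_i=0$ for $3\leq i\leq k-1$.

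For $i\geq k$, the elements of $\s(\z)_i$ satisfy $D_j=0$ for $0\leq j\leq k+2-i$. Conversely, each homogeneous solution of these equations extends to an element of $\s(\z)$. Indeed, the only remaining conditions concern $\delta_0,\delta_1$ in degree $k-1$ and $\delta_0$ in degree $k$. They can be met by adding terms of higher degree, because $(D_0,D_1)$ maps onto all pairs of forms of a given degree. So $\s(\z)_i$ has codimension $2k$, $2k$, $k+1$ in $\g_i$ for $i=k$, $k+1$, $k+2$, and codimension $0$ afterwards. As $\dim j^{k-1}\g=k(k+1)-3$, we obtain
\[
o(\z)=k^2+6k-2-\dim j^2\s(\z),
\]
and Theorem \ref{T:Criterion} applies once more.
\end{proof}

\begin{theorem}\label{T:Maps}
Let $n\geq140$, and classify smooth germs $(\R^n,0)\to(\R^{139},0)$ under diffeomorphisms of source and target. There is a finite jet $\z_o$ such that every germ $f$ extending $\z_o$ satisfies
\begin{equation}\label{E:Main}
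c_k(f)\sim m_k(f)\sim\left(\frac{20}{7}+\frac{2329+5\sqrt5}{5041}\right)\frac{k^{13}}{13!}.
\end{equation}
The series $C_f(t)$ and $M_f(t)$ are not rational, and have the unit circle as a natural boundary. In particular, the germs with a non-rational Poincar\'e series are not contained in any set of infinite codimension.
\end{theorem}

\begin{proof}
Let $\z_o=j^\ell f_{\gamma_1}$, with $\ell$ as in Theorem \ref{T:Normal}. The numbers $c_k$ are invariant under formal equivalence and unchanged by complexification. We may thus assume that $f=f_\gamma$, with $\gamma$ as in Theorem \ref{T:Module}, and work over $\C$.

We first express $c_k$ in terms of the module \eqref{E:TN}. Let $\theta(f)$ be the module of vector fields along $f$, and let $\MM$ be the maximal ideal of the source. The tangent space to the orbit of $j^kf$ in $\MM\theta(f)/\MM^{k+1}\theta(f)$ is spanned by the images of the source and target vector fields vanishing at the origin, \cite{Mather}. Admitting fields that do not vanish at the origin, and replacing $\MM\theta(f)$ by $\theta(f)$, changes its codimension by a bounded amount. The map
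\[
\theta(f)\longrightarrow T,\qquad\sum h_i\,\partial_{v_i}\longmapsto\sum h_i\,\Phi_{v_i},
\]
is a surjection of modules over the local ring of the source. Its kernel consists of the projections of fields tangent to the hypersurface $\Phi_\gamma=0$, that is, of the images of source fields. The target fields are sent to $\sum A\,\Phi_{v_i}$. Hence
\begin{equation}\label{E:ck}
c_k(f)=\dim N/F^{k+1}+O(1),
\end{equation}
where $F^k\subset N$ is the image of $\MM^kT$. Note that $F^k\supset\mm^kN$.

By Theorem \ref{T:Module}, the natural map $N\to N_{\mathfrak p}\cong K$ has a kernel $N'$ of dimension at most $12$. Scale this map so that its image $\overline N$ is a nonzero ideal of $B$. Let $\phi\colon T\to\overline N$ be the resulting $A$-linear surjection, and put
\[
\overline F{}^k=\phi(\MM^kT)=\sum_{i,j\geq0}\nn^{k-i-j}\phi(x^iy^j).
\]
Since $N'\cap F^k\supset\mm^kN'$, we have
\begin{equation}\label{E:Reduction}
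\dim N/F^k=\dim\overline N/\overline F{}^k+O(k^{12}).
\end{equation}

We now compare $\overline F{}^k$ with $G^kB$. The elements $x$ and $P$ are nilpotent in $T\otimes K$, and the quotient by them is the field $K[y]/(P)$. Choose $l$ so that $\phi$ annihilates $x^lT$ and $P^lT$. Dividing $y^j$ by $P^l$, and using \eqref{E:B} and Theorem \ref{T:Residues}(1), we find $\phi(x^iy^j)\in G^{j-35l}B$. Only $i<l$ contribute, so
\begin{equation}\label{E:Upper}
\overline F{}^k\subset G^{k-36l}B.
\end{equation}

For the opposite inclusion, the functionals $\phi(h\,\cdot\,)$, with $h\in T\otimes K$, form a nonzero module over the Artinian ring $T\otimes K$. Its socle is a nonzero space of functionals on the field $K[y]/(P)$, stable under multiplication by that field. It therefore contains all such functionals, and in particular $\Res(\,\cdot\,/P)$. After clearing denominators, we obtain $h\in T$ and $0\neq\rho\in B$ with
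\[
\phi(h\,y^j)=\rho\Res(y^j/P),\qquad j\geq0.
\]
Taking $j=13$ shows that $\rho\in\overline N$, and Theorem \ref{T:Residues}(2) gives
\begin{equation}\label{E:Lower}
\rho\,G^kB\subset\rho\,I^kB\subset\overline F{}^k.
\end{equation}

The modules $B/\overline N$ and $\overline N/\rho B$ have dimension at most $12$. Hence \eqref{E:Upper} and \eqref{E:Lower} imply
\[
\dim B/G^{k-36l}B-O(k^{12})\;\leq\;\dim\overline N/\overline F{}^k\;\leq\;\dim B/G^kB+O(k^{12}).
\]
Combining this with \eqref{E:ck}, \eqref{E:Reduction} and Theorem \ref{T:Growth}, we conclude that $c_k(f)\sim\omega k^{13}/13!$ for every extension $f$ of $\z_o$.

To treat the modality, let $f^*$ be a real formal extension of $\z_o$ whose remaining coefficients are algebraically independent over the field generated by those of $\z_o$. For each $k\geq\ell$, the jet $j^kf^*$ maximizes the orbit dimension on the affine space $E'$ of all $k$-jets over $\z_o$. The codimension of $E'$ is $\dim E_\ell$, and so \eqref{E:Sandwich} yields
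\[
c_k(f^*)-\dim E_\ell\;\leq\; m_k(f)\;\leq\; c_k(f).
\]
Both bounds are asymptotic to $\omega k^{13}/13!$, which completes the proof of \eqref{E:Main}.

It follows that $(1-t)^{14}C_f(t)$ and $(1-t)^{14}M_f(t)$ tend to $\omega$ as $t\to1^-$. A rational function with integer Taylor coefficients belongs to $\mathbb Q(t)$, and any finite limit it has at $t=1$ is rational. As $\omega$ is irrational, neither series is a rational function. By the P\'olya--Carlson theorem, \cite{Carlson}, a power series with integer coefficients and radius of convergence $1$ is either rational or has the unit circle as a natural boundary. Finally, the extensions of $\z_o$ project onto a subset of the same finite codimension in every $E_k$ with $k\geq\ell$, so no set of infinite codimension contains them.
\end{proof}

\end{document}
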